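\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\hh}{\mathrm{h}}

\begin{document}

\title[Elliptic Cauchy identity and Wess-Zumino-Witten fusion rings]
{An elliptic Cauchy identity, Baxter's equation, and the solution of the elliptic Wess-Zumino-Witten fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Cauchy identity for the elliptic deformation of the Macdonald polynomials that is generated by the Pieri rule of the elliptic Ruijsenaars operators. Its kernel is Sylvester's resultant with entries weighted by theta functions. The identity yields closed formulas for the polynomials and for all structure constants of the elliptic $\widehat{\mathfrak{su}}(n)_m$ fusion ring of van Diejen and G\"orbe. We show that this ring is the complete intersection cut out by one bilinear Baxter equation. This characterizes the entire spectrum of the compact elliptic Ruijsenaars model, evaluates the norms of its eigenfunctions as Jacobians, and establishes level-rank duality, for every rank, level, positive coupling and real nome. The Hall-Littlewood deformation of the Verlinde algebra turns out to be a degeneration of the same ring.
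\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The fusion ring of the $\widehat{\mathfrak{su}}(n)_m$ Wess-Zumino-Witten model can be described very explicitly. Its basis consists of Schur polynomials, which are determinants, and its structure constants are alternating sums over tableaux \cite{GW}. The ring is a complete intersection, whose relations say that the generating polynomials of the elementary and the complete symmetric functions are inverse to each other below degree $n+m$; the weights in the Verlinde formula come from the Jacobian of these relations \cite{Ge,W}. Interchanging the two generating polynomials interchanges the rank $n$ and the level $m$, which is the ring-theoretic form of level-rank duality \cite{NT,W}. Behind these facts lie the Cauchy identity and the involution that transposes partitions \cite{M}.

Two deformations of the fusion ring have been studied extensively. One is built from Macdonald polynomials and governs refined Chern-Simons theory and the compact trigonometric Ruijsenaars model \cite{AS,DV,Ki}. The other is built from Hall-Littlewood polynomials and governs the periodic $q$-boson model \cite{DEZ,Kf}. Van Diejen and G\"orbe \cite{DG1,DG2} constructed an elliptic deformation by placing Ruijsenaars' elliptic difference operators \cite{R} on partitions. The underlying polynomials $P_\lambda$ were also found by Mironov, Morozov and Zenkevich \cite{MMZ}.

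At the elliptic level, the Pieri rule is explicit, but the other ingredients of \cite{DG2} are defined through it. The polynomials come from a recurrence, and so do the generators of the fusion ideal. The structure constants are limits of recursively defined Littlewood-Richardson coefficients. The Verlinde formula involves eigenvalues obtained by analytic continuation in the nome, and weights defined as reciprocal sums over all admissible partitions. The usual route to explicit formulas is unavailable, because Macdonald's scalar product does not survive the elliptic deformation (cf. \cite[Section 4.1]{MMPZ}).

In this paper we supply the missing formulas. They all arise from one array of theta functions $[u+r\g+s]$, $0\leq r\leq n$, $0\leq s\leq m$, where $\g$ is the coupling and $u$ is a free parameter. We use this array to weight the entries of the Sylvester matrix of two polynomials of degrees $n$ and $m$. The determinant then expands diagonally in the $P_\lambda$ at the couplings $\g$ and $1/\g$, and the coefficient of the term $\lambda$ is the product of the weights along the boundary path of $\lambda$ (Theorem \ref{cauchy:thm}). This Cauchy identity solves the recurrence (Theorem \ref{tableau:thm}) and computes every fusion coefficient (Theorem \ref{structure:thm}). At level $m$, the same array provides the bilinear equations
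\begin{equation*}
\sum_{r+s=l}(-1)^r[r\g+s]\,\e_r\hh_s=0\qquad (0<l<n+m).
\end{equation*}
We prove that they present the elliptic fusion ring, so that their solutions are precisely the joint eigenvalues of the compact elliptic Ruijsenaars model (Theorem \ref{baxter:thm}). Their Jacobian evaluates the norms (Theorem \ref{norm:thm}), and their symmetry is level-rank duality (Theorem \ref{lr:thm}). In a limit where the nome tends to $1$ they become the Baxter equation of the $q$-boson model (Proposition \ref{HL:prp}). The elliptic ring thus contains both of the deformations mentioned above.

Besides \cite{DG1,DG2} and Macdonald's theory, our one external input is the Wronski relation of Noumi and Sano \cite{NS}, an operator identity of which the displayed equations are a truncated spectral form. An infinite-order Baxter equation for a continuous version of the model is discussed in \cite[Section 3.5]{HSZ}. Our proofs borrow the classical idea that the Bezoutian of a complete intersection produces dual bases \cite{SS}, and the norm formula is of the kind familiar from the Bethe Ansatz \cite{Sl}. The closest relative of the Cauchy identity occurs in the theory of the Koroteev-Shakirov operators \cite{KS}: each of the two blocks of our matrix carries the weights of the determinant of Grekov and Zotov \cite{GZ}. A polynomial eigenbasis for the associated Hamiltonians was conjectured in \cite{MMZ}, and one was recently obtained from an elliptic Pieri rule by Koroteev \cite[Theorem 2.22]{Ko}. We neither use nor claim that result. For Macdonald polynomials, a different solution of the Pieri recurrence is due to Lassalle and Schlosser \cite{LS}.

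Two limitations should be stated. The eigenvalues are determined as the solutions of explicit algebraic equations; we do not solve these equations in closed form. Also, our formula for the structure constants has signs. It does not decide whether they are nonnegative, which is the elliptic version of Stanley's positivity problem for Jack polynomials \cite{St}.

The plan is as follows. Section \ref{sec2} recalls the eigenpolynomials and establishes their reflection and transposition symmetries. Section \ref{sec3} contains the Cauchy identity and the formula for the polynomials. In Section \ref{sec4} we pass to level $m$ and derive the Baxter equation and level-rank duality. Section \ref{sec5} evaluates the norms and the structure constants, and ends with the degenerations.

\section{Symmetries of the eigenpolynomials}\label{sec2}

\subsection{Pieri rule}
Throughout, $\alpha>0$, $\g>0$ and $-1<p<1$. We use the scaled theta function
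\begin{equation}\label{theta}
[z]=\frac{2}{\alpha}\sin\Bigl(\frac{\alpha z}{2}\Bigr)\prod_{l\geq 1}\frac{1-2p^{2l}\cos(\alpha z)+p^{4l}}{(1-p^{2l})^2}
\end{equation}
and the factorials $[z]_k=[z][z+1]\cdots[z+k-1]$. The function $[z]$ is odd and entire, its real zeros form $\frac{2\pi}{\alpha}\mathbb{Z}$, and $[\frac{2\pi}{\alpha}-z]=[z]$. We call the parameters \emph{generic} if
\begin{equation}\label{generic}
\boxed{1,\ \g,\ \tfrac{2\pi}{\alpha}\ \text{are linearly independent over}\ \mathbb{Q},}
\end{equation}
and we assume this in the present section.

Let $\Lambda^{(n)}$ be the set of partitions with at most $n$ parts. We write $\lambda'$ for the conjugate partition and $m^n$ for the rectangle with $n$ rows of length $m$. For a vertical strip $\theta=\nu-\lambda\in\{0,1\}^n$, put
\begin{subequations}
\begin{equation}\label{psi}
\psi'_{\nu/\lambda}=\prod_{\substack{1\leq j<k\leq n\\ \theta_j=0,\ \theta_k=1}}
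\frac{[\nu_j-\nu_k+(k-j+1)\g]}{[\nu_j-\nu_k+(k-j)\g]}\,
\frac{[\lambda_j-\lambda_k+(k-j-1)\g]}{[\lambda_j-\lambda_k+(k-j)\g]} .
\end{equation}
By \cite[Proposition 3.1, Corollary 3.3]{DG2}, the ring $\mathbb{C}[\e_1,\ldots,\e_n]$ has a basis $P_\lambda$, $\lambda\in\Lambda^{(n)}$, with $P_0=1$ and
\begin{equation}\label{pieri}
\e_rP_\lambda=\sum_{\substack{\nu\in\Lambda^{(n)}\\ \nu/\lambda\ \text{a vertical $r$-strip}}}\psi'_{\nu/\lambda}P_\nu\qquad(1\leq r\leq n).
\end{equation}
\end{subequations}
The polynomial $P_\mu$ equals $\e_{\mu'_1}\e_{\mu'_2}\cdots$ plus a real combination of the analogous monomials for partitions below $\mu$ in the dominance order. Hence it has degree $\mu_1$, and it is homogeneous of \emph{weight} $|\mu|$ when $\e_r$ is given weight $r$. It is computed by solving \eqref{pieri} repeatedly for $P_{\lambda+1^r}$, so its coefficients are integer polynomials in the $\psi'_{\nu/\lambda}$ with $\lambda_1<\mu_1$. Notice also that $P_{\lambda+1^n}=\e_nP_\lambda$. At $p=0$ one recovers the Macdonald polynomials with $q=e^{\mathrm{i}\alpha}$ and $t=e^{\mathrm{i}\alpha\g}$, written in terms of the elementary symmetric polynomials $\e_r$ \cite[Corollary 3.6]{DG2}.

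We shall use the following \emph{uniqueness principle}. Suppose that elements $y_\lambda$ of a commutative algebra, with $y_0=1$, satisfy \eqref{pieri} with elements $a_r$ in place of $\e_r$. Then $y_\lambda=P_\lambda(a_1,\ldots,a_n)$, because the linear map $P_\lambda\mapsto y_\lambda$ intertwines multiplication by $\e_r$ and by $a_r$.

\subsection{Stability and reflection}
For $\lambda\subset m^n$, let $\hat\lambda=(m-\lambda_n,\ldots,m-\lambda_1)$ be the complementary partition, and let
\begin{equation*}
P^{\langle m\rangle}_\lambda(\e_0,\ldots,\e_n)=\e_0^m\,P_\lambda(\e_1/\e_0,\ldots,\e_n/\e_0).
\end{equation*}
These polynomials form a basis of the forms of degree $m$ in $\e_0,\ldots,\e_n$.

\begin{lemma}[Stability and Reflection]\label{reflection:lem}
\emph{(i)} For $\lambda\in\Lambda^{(n+1)}$, the specialization $\e_{n+1}=0$ sends $P_\lambda$ to zero if $\lambda_{n+1}>0$, and to the polynomial $P_\lambda$ in $n$ variables otherwise.

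\emph{(ii)} For $\lambda\subset m^n$ one has $P^{\langle m\rangle}_\lambda(\e_n,\ldots,\e_0)=P^{\langle m\rangle}_{\hat\lambda}(\e_0,\ldots,\e_n)$.

\emph{(iii)} For $\lambda\subset m^{n+1}$, the polynomial $P^{\langle m\rangle}_\lambda(0,\e_1,\ldots,\e_{n+1})$ vanishes if $\lambda_1<m$, and it equals $P^{\langle m\rangle}_{(\lambda_2,\ldots,\lambda_{n+1})}(\e_1,\ldots,\e_{n+1})$ if $\lambda_1=m$.
\end{lemma}

\begin{proof}
\emph{(i)} If $\lambda_{n+1}>0$, then $\e_{n+1}$ divides $P_\lambda$. The coefficient \eqref{psi} does not change when zeros are appended to $\lambda$ and $\nu$, so the remaining specializations obey the Pieri rule in $n$ variables. Now apply uniqueness.

\emph{(ii)} The substitution $(j,k)\to(n+1-k,n+1-j)$ in \eqref{psi} shows that
\begin{equation}\label{psi-reflection}
\psi'_{\nu/\lambda}=\psi'_{\nu^*/\hat\lambda}\qquad\text{with}\quad\nu^*=(m+1-\nu_n,\ldots,m+1-\nu_1).
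\end{equation}
The Laurent polynomials $y_\lambda=\e_n^{-m}P_{\hat\lambda}$ do not depend on the choice of $m\geq\lambda_1$. By \eqref{psi-reflection} they satisfy the Pieri rule with $a_r=\e_{n-r}/\e_n$, where $\e_0=1$. Uniqueness gives the assertion at $\e_0=1$, and homogeneity gives it in general.

\emph{(iii)} Apply \emph{(ii)}, then \emph{(i)}, and then \emph{(ii)} once more.
\end{proof}

We need two products attached to $\lambda\in\Lambda^{(n)}$:
\begin{subequations}
\begin{align}
b_\lambda&=\prod_{(i,j)\in\lambda}\frac{[\lambda_i-j+(\lambda'_j-i+1)\g]}{[\lambda_i-j+1+(\lambda'_j-i)\g]},\label{b}\\
\Omega_\lambda&=\prod_{1\leq j<k\leq n}\frac{[(k-j)\g]_{\lambda_j-\lambda_k}\,[1+(k-j)\g]_{\lambda_j-\lambda_k}}{[(k-j+1)\g]_{\lambda_j-\lambda_k}\,[1+(k-j-1)\g]_{\lambda_j-\lambda_k}}.\label{Omega}
\end{align}
\end{subequations}
In the notation of \cite{DG2}, $\Omega_\lambda=c_\lambda^2\Delta_\lambda$. Clearly $\Omega_{\hat\lambda}=\Omega_\lambda$.

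\begin{lemma}[Product Identities]\label{products:lem}
For a vertical strip $\nu/\lambda$ in $\Lambda^{(n)}$ one has
\begin{subequations}
\begin{equation}\label{balance}
\Omega_\lambda\,\psi'_{\nu/\lambda}=\Omega_\nu\,\psi'_{(\lambda+1^n)/\nu},
\end{equation}
and for every $\lambda\in\Lambda^{(n)}$ one has
\begin{equation}\label{Omega-b}
\Omega_\lambda=b_\lambda\prod_{1\leq i\leq n}\frac{[1+(n-i)\g]_{\lambda_i}}{[(n-i+1)\g]_{\lambda_i}}.
\end{equation}
\end{subequations}
\end{lemma}

\begin{proof}
Consider the factor of $\Omega_\nu/\Omega_\lambda$ labeled by $j<k$. It equals $1$ if $\theta_j=\theta_k$, it equals the corresponding factor of $\psi'_{\nu/\lambda}$ if $\theta_j<\theta_k$, and it is the reciprocal of the corresponding factor of $\psi'_{(\lambda+1^n)/\nu}$ if $\theta_j>\theta_k$. This proves \eqref{balance}. The boxes of row $i$ with leg length $k-i$ have arm lengths $a$ with $\lambda_i-\lambda_k\leq a<\lambda_i-\lambda_{k+1}$. Hence, with $\lambda_{n+1}=0$,
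\begin{equation*}
b_\lambda=\prod_{1\leq i\leq k\leq n}\frac{[(k-i+1)\g]_{\lambda_i-\lambda_{k+1}}\,[1+(k-i)\g]_{\lambda_i-\lambda_k}}{[(k-i+1)\g]_{\lambda_i-\lambda_k}\,[1+(k-i)\g]_{\lambda_i-\lambda_{k+1}}}.
\end{equation*}
Shifting $k$ in the factors that contain $\lambda_{k+1}$ gives \eqref{Omega-b}.
\end{proof}

\subsection{Transposition}
A tilde will indicate that $(\alpha,\g)$ is replaced by $(\alpha\g,1/\g)$. In a ratio with equally many brackets above and below, this replaces each $[a+b\g]$ by $[a\g+b]$. For a horizontal strip $\nu/\lambda$ we put
\begin{equation}\label{psi-hor}
\psi_{\nu/\lambda}=\tilde\psi'_{\nu'/\lambda'}.
\end{equation}
By Lemma \ref{reflection:lem}\,(i), the $\tilde P_\kappa$ lift to a basis of the polynomial ring in infinitely many variables, labeled by all partitions. The Pieri rule and the uniqueness principle hold there as well.

\begin{lemma}[Lifting of Product Identities]\label{lifting:lem}
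Let $F=\pm\prod_i[a_i+b_i\g]/[a'_i+b'_i\g]$ be a finite product with all $(a_i,b_i),(a'_i,b'_i)\in\mathbb{Z}^2\setminus\{0\}$. If $F=1$ at $p=0$ for all generic $\alpha$ and $\g$, then $F=1$ for all $p$.
\end{lemma}

\begin{proof}
It suffices to show that all brackets cancel by virtue of $[-z]=-[z]$. At $p=0$ the bracket $[a+b\g]$ is proportional to $x^ay^b-x^{-a}y^{-b}$, where $(x,y)=(e^{\mathrm{i}\alpha/2},e^{\mathrm{i}\alpha\g/2})$ ranges over a Zariski dense set. If some bracket does not cancel, pick one with $|a|+|b|$ maximal, and write $(a,b)=d\,(a_0,b_0)$ with $d>0$ and $(a_0,b_0)$ primitive. The only binomials vanishing on the curve $x^{a_0}y^{b_0}=e^{\mathrm{i}\pi/d}$ are those labeled by integer multiples of $(a,b)$. So $F$ has a zero or a pole along this curve, which is a contradiction.
\end{proof}

Define $\hh_0=1$ and $\hh_1,\hh_2,\ldots\in\mathbb{C}[\e_1,\ldots,\e_n]$ recursively by
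\begin{equation}\label{wronski}
\sum_{r+s=l}(-1)^r[r\g+s]\,\e_r\hh_s=0\qquad(l=1,2,\ldots),
\end{equation}
where $r,s\geq 0$, $\e_0=1$, and $\e_r=0$ for $r>n$.

\begin{proposition}[Transposition]\label{transposition:prp}
For all $\lambda\in\Lambda^{(n)}$ one has
\begin{equation}\label{transposition}
b_\lambda P_\lambda(\e_1,\ldots,\e_n)=\tilde P_{\lambda'}(\hh_1,\hh_2,\ldots).
\end{equation}
In particular, $\hh_s=b_{(s)}P_{(s)}$.
\end{proposition}

\begin{proof}
Let $T^\mu$ denote translation by $\mu$ in $x\in\mathbb{C}^n$, let $\varepsilon_J$ be the indicator vector of $J\subset\{1,\ldots,n\}$, and consider the difference operators
\begin{align*}
D_r&=\sum_{|J|=r}\ \prod_{j\in J,\,k\notin J}\frac{[x_j-x_k+\g]}{[x_j-x_k]}\,T^{\varepsilon_J},\qquad
H_s=\sum_{\mu\in\mathbb{Z}_{\geq0}^n,\ |\mu|=s}U_\mu(x)\,T^\mu,\\
U_\mu(x)&=\prod_{j<k}\frac{[x_j-x_k+\mu_j-\mu_k]}{[x_j-x_k]}\prod_{j,k=1}^n\frac{[x_j-x_k+\g]_{\mu_j}}{[x_j-x_k+1]_{\mu_j}}.
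\end{align*}
The Wronski relation of Noumi and Sano \cite[Theorem 1.2]{NS} states that
\begin{equation}\label{NS}
\sum_{r+s=l}(-1)^r[r\g+s]\,D_rH_s=0\qquad(l=1,2,\ldots).
\end{equation}
Put $\rho=((n-1)\g,\ldots,\g,0)$. By \eqref{generic}, all coefficients of these operators are finite on $\rho+\mathbb{Z}^n$. For $\lambda\in\Lambda^{(n)}$, the coefficient $U_\mu(\rho+\lambda)$ contains the factors $[\lambda_{k+1}-\lambda_k]_{\mu_{k+1}}$, so it vanishes unless $\lambda+\mu$ is a partition differing from $\lambda$ by a horizontal strip. Hence $H_s$ acts on functions on $\rho+\Lambda^{(n)}$. The same is true of $D_r$, and the function
\begin{equation*}
\rho+\lambda\mapsto c_\lambda P_\lambda,\qquad c_\lambda=\prod_{j<k}\frac{[(k-j)\g]_{\lambda_j-\lambda_k}}{[(k-j+1)\g]_{\lambda_j-\lambda_k}},
\end{equation*}
is an eigenfunction of $D_r$ with eigenvalue $\e_r$ \cite[Lemma 2.1, Theorem 3.2]{DG2}. By \eqref{NS} and induction on $s$, it is an eigenfunction of $H_s$ with eigenvalue $\hh_s$. In terms of $Q_\lambda=b_\lambda P_\lambda$ this reads
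\begin{equation}\label{h-pieri}
\hh_sQ_\lambda=\sum_{\substack{\nu\in\Lambda^{(n)}\\ \nu/\lambda\ \text{a horizontal $s$-strip}}}U_{\nu-\lambda}(\rho+\lambda)\,\frac{c_\nu b_\lambda}{c_\lambda b_\nu}\,Q_\nu .
\end{equation}

We claim that the coefficient of $Q_\nu$ equals $\psi_{\nu/\lambda}$. Let first $p=0$. Macdonald's polynomials $g_s$, generated by $\prod_i(tx_iz;q)_\infty/(x_iz;q)_\infty$, satisfy $\sum_{r+s=l}(-1)^r(1-t^rq^s)\e_rg_s=0$. Therefore $\hh_s=(q/t)^{s/2}g_s$. By \eqref{b}, our $Q_\lambda$ is $(q/t)^{|\lambda|/2}$ times Macdonald's. At $p=0$ the claim is thus the Pieri rule \cite[Ch. VI, (6.24)]{M}, in which $\psi_{\nu/\lambda}(q,t)=\psi'_{\nu'/\lambda'}(t,q)\neq0$. Lemma \ref{lifting:lem} extends it to all $p$.

Put $Q_\lambda=0$ when $\lambda$ has more than $n$ parts. Then \eqref{h-pieri} says that the elements $y_\kappa=Q_{\kappa'}$ obey the Pieri rule of the $\tilde P_\kappa$, with $a_s=\hh_s$. Uniqueness gives \eqref{transposition}.
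\end{proof}

\section{Elliptic Cauchy identity}\label{sec3}

\subsection{Weighted resultant}
Fix $n,m\geq1$ and $u\in\mathbb{C}$, and take independent variables $\e_0,\ldots,\e_n$ and $\ff_0,\ldots,\ff_m$. Variables with any other index are zero. We define column vectors $A_1,\ldots,A_m$ and $B_1,\ldots,B_n$, with entries labeled by $l=1,\ldots,n+m$, by
\begin{subequations}
\begin{equation}\label{columns}
(A_s)_l=[u+(l-s)\g+s]\,\e_{l-s},\qquad (B_r)_l=[u+r\g+l-r]\,\ff_{l-r},
\end{equation}
and we put
\begin{equation}\label{K}
K_{n,m}(\e_0,\ldots,\e_n;\ff_0,\ldots,\ff_m;u)=\det(A_1,\ldots,A_m,B_1,\ldots,B_n).
\end{equation}
\end{subequations}
Without the brackets, this is Sylvester's determinant for the resultant of $\sum\e_rz^r$ and $\sum\ff_sz^s$. For $\lambda\subset m^n$, let
\begin{subequations}
\begin{equation}\label{w}
w_\lambda(u)=\prod_{1\leq i\leq n}[u+i\g+m-\lambda_i]\prod_{1\leq j\leq m}[u+\lambda'_j\g+m+1-j].
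\end{equation}
This is the product of $[u+r\g+s]$ over the points $(r,s)\neq(0,0)$ of the lattice path from $(0,0)$ to $(n,m)$ that separates $\lambda$ from its complement. When $\nu$ arises from $\lambda$ by adding the box $(i,j)$, one has
\begin{equation}\label{w-box}
\frac{w_\nu(u)}{w_\lambda(u)}=\frac{[u+m+i\g-j]}{[u+m+(i-1)\g-j+1]}.
\end{equation}
\end{subequations}

We now relax the genericity assumption to
\begin{equation}\label{regular}
\boxed{[r\g+s]\neq0\quad\text{for}\ \ 0\leq r\leq n,\ \ 0\leq s\leq m,\ \ (r,s)\neq(0,0),(n,m).}
\end{equation}
For partitions inside $m^n$, only these brackets occur in the denominators of $b_\lambda$, $\Omega_\lambda$, $\psi_{\nu/\lambda}$, of $P_\lambda$ in $n$ variables, and of $\tilde P_{\lambda'}$ in $m$ variables. All these quantities therefore extend continuously to the domain \eqref{regular}.

\begin{theorem}[Cauchy Identity]\label{cauchy:thm}
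Under the assumption \eqref{regular}, one has for all $u\in\mathbb{C}$ that
\begin{multline}\label{cauchy}
K_{n,m}(\e_0,\ldots,\e_n;\ff_0,\ldots,\ff_m;u)\\
=\sum_{\lambda\subset m^n}(-1)^{|\lambda|}\,w_\lambda(u)\,P^{\langle m\rangle}_\lambda(\e_0,\ldots,\e_n)\,\tilde P^{\langle n\rangle}_{\hat\lambda'}(\ff_0,\ldots,\ff_m).
\end{multline}
\end{theorem}

\begin{proof}
By continuity we may take the parameters generic. We first treat $u=0$, for all $n$, and then trade rank for a shift of $u$.

\emph{Step 1: reduction to a finite-dimensional algebra.} Let $u=0$. By homogeneity we may put $\e_0=\ff_0=1$. We also replace $\e_r$ by $(-1)^r\e_r$, which removes the sign $(-1)^{|\lambda|}$. By \eqref{pieri}, the $P_\lambda$ with $\lambda_1>m$ span an ideal in $\mathbb{C}[\e_1,\ldots,\e_n]$. Let $\mathcal{A}$ be the quotient. It is graded by weight and has the basis $P_\lambda$, $\lambda\subset m^n$. By Proposition \ref{transposition:prp} and Lemma \ref{reflection:lem}\,(i), in $\mathcal{A}$ we have
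\begin{equation*}
\hh_s=0\quad(s>m),\qquad \tilde P_{\mu'}(\hh_1,\ldots,\hh_m)=b_\mu P_\mu\quad(\mu\subset m^n).
\end{equation*}
Consider the substitution $\e_r\mapsto\e_r\otimes1$, $\ff_s\mapsto1\otimes\hh_s$, with values in $\mathcal{A}\otimes\mathcal{A}$. It sends $P_\lambda\tilde P_{\mu'}$ to $b_\mu P_\lambda\otimes P_\mu$, so it is injective on the polynomials of degree at most $m$ in the $\e_r$ and at most $n$ in the $\ff_s$. Both sides of \eqref{cauchy} are such polynomials. It thus suffices to show that the image $X$ of the left side equals the image $Y$ of the right side. Both images are homogeneous of weight $nm$.

\emph{Step 2: both sides are balanced.} Call $Z\in\mathcal{A}\otimes\mathcal{A}$ \emph{balanced} if $(a\otimes1)Z=(1\otimes a)Z$ for all $a\in\mathcal{A}$. It is enough to check this for $a=\e_r$.

Write $\delta a=a\otimes1-1\otimes a$, so that $\delta(\e_r\hh_s)=(\e_r\otimes1)\,\delta\hh_s+(1\otimes\hh_s)\,\delta\e_r$ and $\delta\e_0=\delta\hh_0=0$. Applying $\delta$ to \eqref{wronski} for $l=1,\ldots,n+m$ shows that the matrix whose determinant is $X$ annihilates the vector
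\begin{equation}\label{kernel-vector}
\bigl(\delta\hh_1,\ldots,\delta\hh_m,\,-\delta\e_1,\,\delta\e_2,\ldots,(-1)^n\delta\e_n\bigr).
\end{equation}
Multiplication by the adjugate matrix gives $X\,\delta\e_r=0$. Hence $X$ is balanced.

Removing the boxes of $m^n/\lambda$ one at a time, we find from \eqref{w-box} that
\begin{equation*}
w_\lambda(0)=w_{m^n}(0)\prod_{1\leq i\leq n}\frac{[1+(n-i)\g]_{\hat\lambda_i}}{[(n-i+1)\g]_{\hat\lambda_i}}.
\end{equation*}
By \eqref{Omega-b} this means that $w_\lambda(0)\,b_{\hat\lambda}=w_{m^n}(0)\,\Omega_\lambda$, so
\begin{equation}\label{Y}
Y=w_{m^n}(0)\sum_{\lambda\subset m^n}\Omega_\lambda\,P_\lambda\otimes P_{\hat\lambda}.
\end{equation}
The coefficients of $P_\nu\otimes P_{\hat\lambda}$ in $(\e_r\otimes1)Y$ and in $(1\otimes\e_r)Y$ vanish unless $\nu/\lambda$ is a vertical $r$-strip. In that case they are $w_{m^n}(0)$ times $\Omega_\lambda\psi'_{\nu/\lambda}$ and $\Omega_\nu\psi'_{\hat\lambda/\hat\nu}$, respectively. These agree by \eqref{balance}, since $\psi'_{\hat\lambda/\hat\nu}=\psi'_{(\lambda+1^n)/\nu}$ by \eqref{psi-reflection}. Hence $Y$ is balanced.

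\emph{Step 3: comparison.} Let $\tau:\mathcal{A}\to\mathbb{C}$ extract the coefficient of $P_{m^n}$. For balanced $Z$ we have
\begin{equation}\label{reproducing}
(1\otimes\tau)\bigl((1\otimes a)Z\bigr)=a\cdot(1\otimes\tau)(Z)\qquad(a\in\mathcal{A}).
\end{equation}
By \eqref{Y}, $(1\otimes\tau)(Y)=w_{m^n}(0)\neq0$. So \eqref{reproducing} with $Z=Y$ shows that the bilinear form $\tau(ab)$ is nondegenerate. Because of the weights, $(1\otimes\tau)(X-Y)$ depends only on the two sides of \eqref{cauchy} at $\e_1=\cdots=\e_n=0$. There the matrix is triangular, and both sides equal $w_0(0)\,\ff_m^n$. Hence $(1\otimes\tau)(X-Y)=0$. Now \eqref{reproducing} with $Z=X-Y$ and the nondegeneracy imply $X=Y$. This proves \eqref{cauchy} at $u=0$.

\emph{Step 4: arbitrary $u$.} Suppose that \eqref{cauchy} holds for the triple $(n+1,m,u)$, and set $\e_0=0$. The only nonzero entry left in the first row of the matrix is $[u+\g]\,\ff_0$, in the column $B_1$. So the left side becomes
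\begin{equation*}
(-1)^m[u+\g]\,\ff_0\,K_{n,m}(\e_1,\ldots,\e_{n+1};\ff_0,\ldots,\ff_m;u+\g).
\end{equation*}
By Lemma \ref{reflection:lem}\,(iii), only the partitions $\lambda=(m,\mu)$ with $\mu\subset m^n$ survive on the right side. For these, $P^{\langle m\rangle}_\lambda$ becomes $P^{\langle m\rangle}_\mu(\e_1,\ldots,\e_{n+1})$, while
\begin{equation*}
|\lambda|=m+|\mu|,\qquad w_\lambda(u)=[u+\g]\,w_\mu(u+\g),\qquad \tilde P^{\langle n+1\rangle}_{\hat\lambda'}=\ff_0\,\tilde P^{\langle n\rangle}_{\hat\mu'}.
\end{equation*}
Hence \eqref{cauchy} holds for $(n,m,u+\g)$, provided $[u+\g]\neq0$. By induction it holds for all $n$ at $u=0,\g,2\g,\ldots$. Both sides are entire in $u$ with period $4\pi/\alpha$, and these points are distinct modulo the period. The identity therefore holds for all $u$.
\end{proof}

For example, let $n=m=2$ and abbreviate $v_{rs}=[u+r\g+s]$. The coefficient of $\e_0\e_2\ff_0\ff_2$ in \eqref{cauchy} then amounts to the theta identity
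\begin{equation*}
v_{01}v_{20}v_{12}+v_{10}v_{02}v_{21}=\frac{[2\g][1]}{[\g][\g+1]}\,v_{10}v_{11}v_{12}+\frac{[2][\g]}{[1][\g+1]}\,v_{01}v_{11}v_{21}.
\end{equation*}

\subsection{Tableau formula}
For $\mu\subset m^n$ and $\beta\in\mathbb{Z}_{\geq0}^n$, define the elliptic Kostka number
\begin{equation}\label{kostka}
\mathcal{K}_{\mu,\beta}=\sum\ \prod_{1\leq r\leq n}\psi_{\mu^{(r)}/\mu^{(r-1)}}.
\end{equation}
The sum is over the semistandard tableaux $0=\mu^{(0)}\subset\cdots\subset\mu^{(n)}=\mu$ of content $\beta$, so that $\mu^{(r)}/\mu^{(r-1)}$ is a horizontal $\beta_r$-strip. To a permutation $\sigma\in S_{n+m}$ we attach the vectors $\gamma=\gamma(\sigma)$ and $\beta=\beta(\sigma)$ with components
\begin{equation*}
\gamma_s=\sigma(s)-s\quad(1\leq s\leq m),\qquad\beta_r=m+r-\sigma(m+r)\quad(1\leq r\leq n).
\end{equation*}
Let $S_{n,m}$ be the set of those $\sigma$ for which all $0\leq\gamma_s\leq n$ and all $0\leq\beta_r\leq m$, and put
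\begin{equation}\label{w-sigma}
w(\sigma;u)=\operatorname{sign}(\sigma)\prod_{1\leq r\leq n}[u+r\g+m-\beta_r]\prod_{1\leq s\leq m}[u+\gamma_s\g+s].
\end{equation}

\begin{theorem}[Explicit Eigenpolynomials]\label{tableau:thm}
Assume \eqref{regular}. For $\mu\subset m^n$ and any $u\in\mathbb{C}$ with $w_\mu(u)\neq0$, one has (with $\e_0=1$)
\begin{equation}\label{tableau}
P_\mu(\e_1,\ldots,\e_n)=\frac{(-1)^{|\mu|}}{w_\mu(u)}\sum_{\sigma\in S_{n,m}}w(\sigma;u)\,\mathcal{K}_{\mu,\beta(\sigma)}\,\e_{\gamma_1(\sigma)}\cdots\e_{\gamma_m(\sigma)}.
\end{equation}
\end{theorem}

\begin{proof}
Again we may take the parameters generic. The Leibniz expansion of the determinant \eqref{K} is
\begin{equation*}
K_{n,m}=\sum_{\sigma\in S_{n,m}}w(\sigma;u)\,\e_{\gamma_1}\cdots\e_{\gamma_m}\,\ff_{m-\beta_1}\cdots\ff_{m-\beta_n}.
\end{equation*}
Iterating the Pieri rule for $\tilde P$ and using Lemma \ref{reflection:lem}\,(ii), we get
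\begin{equation*}
\ff_{m-\beta_1}\cdots\ff_{m-\beta_n}=\sum_{\mu\subset m^n}\mathcal{K}_{\mu,\beta}\,\tilde P^{\langle n\rangle}_{\mu'}(\ff_m,\ldots,\ff_0)=\sum_{\mu\subset m^n}\mathcal{K}_{\mu,\beta}\,\tilde P^{\langle n\rangle}_{\hat\mu'}(\ff_0,\ldots,\ff_m).
\end{equation*}
Now compare the coefficients of $\tilde P^{\langle n\rangle}_{\hat\mu'}$ on the two sides of \eqref{cauchy}.
\end{proof}

\section{Baxter equation for the elliptic fusion ring of $\widehat{\mathfrak{su}}(n)_m$}\label{sec4}

\subsection{Fusion ring}
From now on $n\geq2$, $m\geq1$, and
\begin{equation}\label{tc}
\boxed{\alpha=\frac{2\pi}{m+n\g},\qquad\g>0,\qquad-1<p<1.}
\end{equation}
Then $[n\g+m]=0$, while all brackets in \eqref{regular} are positive. In particular, Theorems \ref{cauchy:thm} and \ref{tableau:thm} apply. We write $\underline{\lambda}=(\lambda_1-\lambda_n,\ldots,\lambda_{n-1}-\lambda_n,0)$ and
\begin{equation*}
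\Lambda_0^{(n,m)}=\{\lambda\subset m^n\mid\lambda_n=0\}.
\end{equation*}
The elliptic fusion ring is $\mathcal{R}=\mathbb{C}[\e_1,\ldots,\e_{n-1}]/\mathcal{I}$, where $\e_n=1$ and $\mathcal{I}$ is generated by the $P_\lambda$ with $\lambda_1=m+1$ and $\lambda_n=0$. We use the following results of \cite[Sections 4 and 5]{DG2}, which rest on \cite{DG1}.

\begin{itemize}
\item[(a)] The $P_\lambda$, $\lambda\in\Lambda_0^{(n,m)}$, form a basis of $\mathcal{R}$. In this basis $\e_r$ acts by the rule \eqref{pieri}, restricted to $\nu_1-\nu_n\leq m$ and with $P_\nu=P_{\underline{\nu}}$. The coefficients are continuous in $\g>0$.
\item[(b)] For irrational $\g$ all $P_\lambda$ are defined, and those with $\lambda_1-\lambda_n>m$ lie in $\mathcal{I}$.
\item[(c)] Evaluation identifies $\mathcal{R}$ with the algebra of all functions on the joint spectrum $\mathbb{E}$ of the compact elliptic Ruijsenaars model. This spectrum consists of $\binom{n+m-1}{m}$ distinct points $\mathbf{e}_\nu=(\e_{1,\nu},\ldots,\e_{n-1,\nu},1)$, labeled by $\nu\in\Lambda_0^{(n,m)}$.
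\item[(d)] The matrix $\bigl((\Omega_\lambda\hat\Delta_\nu)^{1/2}P_\lambda(\mathbf{e}_\nu)\bigr)_{\lambda,\nu}$ is unitary, where
\begin{equation}\label{plancherel}
\hat\Delta_\nu^{-1}=\sum_{\lambda\in\Lambda_0^{(n,m)}}\Omega_\lambda\,|P_\lambda(\mathbf{e}_\nu)|^2.
\end{equation}
\end{itemize}
The polynomials in (a) have degree at most $m$. Counting dimensions, we see that the polynomials of degree at most $m$ in $\e_1,\ldots,\e_{n-1}$ map isomorphically onto $\mathcal{R}$.

Let us introduce the bilinear forms
\begin{equation}\label{W}
W_l=\sum_{\substack{r+s=l\\0\leq r\leq n,\ 0\leq s\leq m}}(-1)^r[r\g+s]\,\e_r\hh_s\qquad(1\leq l\leq n+m-1),
\end{equation}
in which $\e_0=\hh_0=1$. Since $[1],\ldots,[m]$ are nonzero, the equations $W_1=\cdots=W_m=0$ define $\hh_1,\ldots,\hh_m$ as polynomials in the $\e_r$, in agreement with \eqref{wronski}.

\begin{lemma}[Transposition at Level $m$]\label{level:lem}
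In $\mathcal{R}$ one has $W_l=0$ for $1\leq l\leq n+m-1$, and
\begin{subequations}
\begin{equation}\label{level-transposition}
b_\lambda P_\lambda=\tilde P_{\lambda'}(\hh_1,\ldots,\hh_m)\qquad(\lambda\subset m^n).
\end{equation}
Moreover, $\hh_m^n=1$ and
\begin{equation}\label{current}
\hh_m\,b_\lambda P_\lambda=b_\mu P_{\underline{\mu}}\quad\text{with}\quad\mu=(m,\lambda_1,\ldots,\lambda_{n-1})\qquad(\lambda\in\Lambda_0^{(n,m)}).
\end{equation}
\end{subequations}
\end{lemma}

\begin{proof}
Let $\g$ be irrational. Then $[a+b\g]\neq0$ for all integers $(a,b)\neq(0,0)$ with $|b|<n$. For $\lambda\in\Lambda^{(n)}$, only such brackets occur in the denominators in \eqref{wronski} and \eqref{transposition}. This is evident for $\hh_s$, $b_\lambda$ and $P_\lambda$. It is true for $\tilde P_{\lambda'}$ because this polynomial involves only coefficients $\tilde\psi'_{\nu/\kappa}$ with $\kappa_1<\lambda'_1\leq n$. We may therefore let $\alpha$ tend to the value \eqref{tc} through generic values. By (b), $\hh_s=b_{(s)}P_{(s)}$ vanishes in $\mathcal{R}$ for $s>m$. So \eqref{wronski} becomes $W_l=0$, and \eqref{transposition} becomes \eqref{level-transposition}.

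When the latter identities are expanded in the basis (a), their coefficients are continuous in $\g>0$. Hence they hold for rational $\g$ too.

Equation \eqref{current} follows from \eqref{level-transposition}, since $\mu'=\lambda'+1^m$. For $\lambda=m^n$, Equation \eqref{level-transposition} reads $b_{m^n}=\hh_m^n$. The reflection $[z]=[m+n\g-z]$ matches the numerator of $b_{m^n}$ with its denominator, so $b_{m^n}=1$.
\end{proof}

\subsection{Presentation and spectrum}
We now regard the $\hh_s$ as independent variables of weight $s$, and form the graded algebra
\begin{equation}\label{U}
\mathcal{U}=\mathbb{C}[\e_1,\ldots,\e_n,\hh_1,\ldots,\hh_m]/\langle W_1,\ldots,W_{n+m-1}\rangle .
\end{equation}

\begin{lemma}[Complete Intersection]\label{ci:lem}
The algebra $\mathcal{U}$ is a free $\mathbb{C}[\e_n]$-module of rank $\binom{n+m-1}{m}$.
\end{lemma}

\begin{proof}
Consider a common zero of $W_1,\ldots,W_{n+m-1}$ and $\e_n$. Let $r<n$ and $s\leq m$ be maximal with $\e_r\neq0$ and $\hh_s\neq0$. If $r+s>0$, then $W_{r+s}=(-1)^r[r\g+s]\,\e_r\hh_s\neq0$. So the origin is the only common zero of these $n+m$ homogeneous polynomials in $n+m$ variables, and they form a regular sequence. Consequently $\mathcal{U}$ is free over $\mathbb{C}[\e_n]$. Its rank is the product of the weights of the polynomials divided by the product of the weights of the variables, which is $(n+m-1)!\,n/(n!\,m!)$.
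\end{proof}

\begin{theorem}[Baxter Equation]\label{baxter:thm}
Let the parameters be as in \eqref{tc}.

\emph{(i)} The fusion ring has the presentation $\mathcal{R}\cong\mathcal{U}/\langle\e_n-1\rangle$. Thus the system $W_1=\cdots=W_{n+m-1}=0$ with $\e_n=1$ has exactly $\binom{n+m-1}{m}$ solutions $(\mathbf{e}_\nu,\mathbf{h}_\nu)$, one above each point of $\mathbb{E}$, and they are all simple.

\emph{(ii)} Let $\e_0=\e_n=1$ and $E(z)=\sum_{r=0}^n\e_r(-z)^r$. Then $(\e_1,\ldots,\e_n)\in\mathbb{E}$ if and only if some nonzero polynomial $H(z)$ of degree at most $m$ satisfies
\begin{equation}\label{baxter}
\sum_{j\in\mathbb{Z}}(-1)^jp^{j(j+1)}\,E\bigl(e^{\mathrm{i}\alpha\g(j+\frac12)}z\bigr)\,H\bigl(e^{\mathrm{i}\alpha(j+\frac12)}z\bigr)=0.
\end{equation}
This polynomial is unique up to a constant factor, and its degree is exactly $m$.

\emph{(iii)} The fusion ideal $\mathcal{I}$ is generated by the maximal minors of the band matrix
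\begin{equation}\label{band}
M=\Bigl((-1)^{l-s}\,[(l-s)\g+s]\,\e_{l-s}\Bigr)_{1\leq l\leq n+m-1,\ 0\leq s\leq m}\qquad(\e_0=\e_n=1).
\end{equation}
\end{theorem}

\begin{proof}
\emph{(i)} Lemma \ref{level:lem} gives a surjection $\mathcal{U}/\langle\e_n-1\rangle\to\mathcal{R}$, and Lemma \ref{ci:lem} shows that the two dimensions are equal. The statement about the solutions then follows from (c).

\emph{(ii)} The function $[x]$ is a nonzero constant multiple of $\sum_j(-1)^jp^{j(j+1)}e^{\mathrm{i}\alpha(j+\frac12)x}$. For $H(z)=\sum_{s=0}^m\hh_sz^s$, the coefficient of $z^l$ in \eqref{baxter} is therefore proportional to the sum \eqref{W}, with $\hh_0$ now arbitrary. The coefficients of $z^0$ and $z^{n+m}$ vanish identically. If $H\neq0$ is a solution, then $\hh_0\neq0$, for otherwise its lowest nonzero coefficient $\hh_s$ would give $W_s=[s]\,\hh_s\neq0$. After normalizing $\hh_0=1$ we are in the situation of part \emph{(i)}, and $\hh_m\neq0$ by Lemma \ref{level:lem}.

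\emph{(iii)} At each point of $\mathbb{E}$, the matrix $M$ annihilates $(1,\hh_1,\ldots,\hh_m)$. By (c), its maximal minors thus belong to the space $V$ of polynomials in $\mathcal{I}$ of degree at most $m+1$. This space contains the generators of $\mathcal{I}$, and its dimension is $\binom{n+m}{m+1}-\binom{n+m-1}{m}=\binom{n+m-1}{m+1}$, the number of maximal minors. It remains to show that the minors are linearly independent.

The minor on the rows $l_0<\cdots<l_m$ contains the diagonal monomial $\prod_s\e_{l_s-s}$ with a nonzero coefficient. Its indices satisfy $1\leq l_0\leq l_1-1\leq\cdots\leq l_m-m\leq n-1$, so this monomial has degree $m+1$ and determines the minor. By the rearrangement inequality, every other term of degree $m+1$ in the minor has a strictly larger sum of squared indices. The minors are thus triangular with respect to their diagonal monomials.
\end{proof}

\subsection{Level-rank duality}
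Let $m\geq2$, and let $\tilde{\mathcal{R}}$ and $\tilde{\mathbb{E}}$ be the elliptic fusion ring and the spectrum for $\widehat{\mathfrak{su}}(m)_n$, at coupling $1/\g$ and the same nome. This agrees with our use of the tilde, because $\alpha\g=2\pi/(n+m/\g)$. We denote the structure constants of $\mathcal{R}$ by
\begin{equation}\label{N}
P_\lambda P_\mu=\sum_{\kappa\in\Lambda_0^{(n,m)}}N^\kappa_{\lambda,\mu}\,P_\kappa\qquad(\lambda,\mu\subset m^n).
\end{equation}
By (a), $N^\kappa_{\lambda,\mu}$ vanishes unless $d=(|\lambda|+|\mu|-|\kappa|)/n$ is a nonnegative integer.

\begin{theorem}[Level-Rank Duality]\label{lr:thm}
\emph{(i)} One has $\tilde{\mathcal{R}}\cong\mathcal{U}/\langle\hh_m-1\rangle$, where $\hh_1,\ldots,\hh_{m-1}$ are the standard generators of $\tilde{\mathcal{R}}$.

\emph{(ii)} The spectrum $\tilde{\mathbb{E}}$ consists of the points $(\zeta\hh_{1,\nu},\zeta^2\hh_{2,\nu},\ldots,\zeta^m\hh_{m,\nu})$ with $\nu\in\Lambda_0^{(n,m)}$ and $\zeta^m\hh_{m,\nu}=1$. At such a point, $\tilde P_{\lambda'}$ takes the value $\zeta^{|\lambda|}\,b_\lambda P_\lambda(\mathbf{e}_\nu)$ for all $\lambda\subset m^n$.

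\emph{(iii)} For $\lambda,\mu\subset m^n$, one has in $\tilde{\mathcal{R}}$ that
\begin{equation}\label{level-rank}
\tilde P_{\lambda'}\tilde P_{\mu'}=\sum_{d\geq0}\ \sum_{\substack{\kappa\in\Lambda_0^{(n,m)}\\|\kappa|=|\lambda|+|\mu|-dn}}\frac{b_\lambda b_\mu}{b_\kappa}\,N^\kappa_{\lambda,\mu}\,\e_n^d\,\tilde P_{\kappa'}.
\end{equation}
Here $\e_n$ acts by the rule \eqref{current} for $\tilde{\mathcal{R}}$, and the elements $\e_n^d\tilde P_{\kappa'}$ are positive multiples of distinct basis vectors.
\end{theorem}

\begin{proof}
\emph{(i)} Interchanging $(n,\e)$ with $(m,\hh)$ and passing to $(\alpha\g,1/\g)$ multiplies $W_l$ by $(-1)^l/\g$. So $\tilde{\mathcal{R}}$ gives rise to the same algebra $\mathcal{U}$, and Theorem \ref{baxter:thm} applies to it.

By Lemma \ref{ci:lem} for the two rings, neither $\e_n$ nor $\hh_m$ is a zero divisor in $\mathcal{U}$. A nonzero multiple of $\e_n-1$ or of $\hh_m-1$ is therefore never homogeneous. In other words, each graded piece of $\mathcal{U}$ embeds into both $\mathcal{R}$ and $\tilde{\mathcal{R}}$. Hence \eqref{level-transposition} holds in $\mathcal{U}$, and so do the identities $\hh_m^n=\e_n^m$ and $P_\lambda P_\mu=\sum_\kappa N^\kappa_{\lambda,\mu}\e_n^dP_\kappa$.

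\emph{(ii)} The zero set of the $W_l$ is invariant under $(\e_r,\hh_s)\mapsto(\zeta^r\e_r,\zeta^s\hh_s)$. Since $\hh_m^n=\e_n^m$ on this set, an orbit meets $\e_n=1$ if and only if it meets $\hh_m=1$. The values of $\tilde P_{\lambda'}$ follow from \eqref{level-transposition}.

\emph{(iii)} Insert \eqref{level-transposition} into the expansion of $P_\lambda P_\mu$ in $\mathcal{U}$ and put $\hh_m=1$. By \eqref{current} for $\tilde{\mathcal{R}}$, each $\e_n^d\tilde P_{\kappa'}$ is a positive multiple of a basis vector. These elements lie in a single graded piece of $\mathcal{U}$ and are linearly independent in $\mathcal{R}$. They are thus linearly independent in $\tilde{\mathcal{R}}$.
\end{proof}

\section{The elliptic Verlinde algebra in closed form}\label{sec5}

\subsection{Norms}
For $\mathbf{e}=(\e_1,\ldots,\e_{n-1},1)$ and $\mathbf{h}=(\hh_1,\ldots,\hh_m)$, let
\begin{equation}\label{J}
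J(\mathbf{e},\mathbf{h})=(-1)^{\binom n2}\,\frac{\partial(W_1,\ldots,W_{n+m-1})}{\partial(\hh_1,\ldots,\hh_m,\e_1,\ldots,\e_{n-1})}.
\end{equation}
Explicitly, $J$ is obtained from the determinant \eqref{K} by deleting the last row and the last column, and substituting $u=0$, $\e_r\to(-1)^r\e_r$ and $\ff_s\to\hh_s$.

\begin{theorem}[Christoffel-Darboux and Norm Formulas]\label{norm:thm}
For $\nu\in\Lambda_0^{(n,m)}$ and arbitrary $\mathbf{e}=(\e_1,\ldots,\e_{n-1},1)\in\mathbb{C}^n$, one has
\begin{subequations}
\begin{equation}\label{CD}
\sum_{\lambda\in\Lambda_0^{(n,m)}}\Omega_\lambda\,P_\lambda(\mathbf{e})\,\overline{P_\lambda(\mathbf{e}_\nu)}=\frac{\hh_{m,\nu}\,J(\mathbf{e},\mathbf{h}_\nu)}{\prod_{r=1}^{n-1}[r\g]\,\prod_{s=1}^m[s]}.
\end{equation}
In particular, the weights \eqref{plancherel} are given by
\begin{equation}\label{norm}
\hat\Delta_\nu=\frac{\prod_{r=1}^{n-1}[r\g]\,\prod_{s=1}^m[s]}{\hh_{m,\nu}\,J(\mathbf{e}_\nu,\mathbf{h}_\nu)}.
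\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
Both sides of \eqref{CD} are polynomials of degree at most $m$ in $\e_1,\ldots,\e_{n-1}$, so they are determined by their values on $\mathbb{E}$. Let $\mathbf{e}=\mathbf{e}_\mu$ with $\mu\neq\nu$. The left side vanishes by (d). Subtracting $W_l(\mathbf{e}_\nu,\mathbf{h}_\nu)=0$ from $W_l(\mathbf{e}_\mu,\mathbf{h}_\mu)=0$, as in the derivation of \eqref{kernel-vector}, we see that the Jacobian matrix at $(\mathbf{e}_\mu,\mathbf{h}_\nu)$ annihilates the nonzero vector with components $\hh_{s,\mu}-\hh_{s,\nu}$ and $\e_{r,\mu}-\e_{r,\nu}$. So the right side vanishes as well. The two sides therefore lie in the same one-dimensional space. We finish by showing that they have the same nonzero coefficient of $\e_{n-1}^m$.

In $J$, this monomial arises when each column $A_s$ contributes its entry in row $n-1+s$. The complementary block, formed by the first $n-1$ rows of $B_1,\ldots,B_{n-1}$, is triangular with diagonal entries $[r\g]$. The sign $(-1)^{m(n-1)}$ of the permutation cancels the signs of the entries. The coefficient on the right side of \eqref{CD} is thus
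\begin{equation}\label{top}
\hh_{m,\nu}\,[1+(n-1)\g]_m/[1]_m\neq0.
\end{equation}

On the left side, only $\lambda=m^{n-1}$ contributes, for reasons of weight. Its complement is $\hat\lambda=(m)$. By \eqref{balance} and (d), multiplication by $\e_r$ and by $\e_{n-r}$ are adjoint in $\ell^2(\mathbb{E},\hat\Delta)$, so $\overline{\e_{r,\nu}}=\e_{n-r,\nu}$. Lemma \ref{reflection:lem}\,(ii), which persists by continuity, now gives
\begin{equation}\label{conjugation}
\overline{P_\lambda(\mathbf{e}_\nu)}=P_{\hat\lambda}(\mathbf{e}_\nu)\qquad(\lambda\subset m^n).
\end{equation}
Using $\hh_m=b_{(m)}P_{(m)}$ and \eqref{Omega-b}, we find that the coefficient on the left side is
\begin{equation*}
\Omega_{(m)}P_{(m)}(\mathbf{e}_\nu)=\hh_{m,\nu}\,[1+(n-1)\g]_m/[n\g]_m .
\end{equation*}
This equals \eqref{top}, because $[n\g+s]=[m-s]$.
\end{proof}

\subsection{Structure constants}
For $\lambda,\kappa\in\Lambda_0^{(n,m)}$ and $\gamma\in\{0,\ldots,n\}^m$, put
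\begin{equation}\label{cylindric}
\mathcal{L}^\kappa_{\lambda,\gamma}=\sum\ \prod_{1\leq s\leq m}\psi'_{\lambda^{(s)}/\lambda^{(s-1)}}.
\end{equation}
The sum is over all chains $\lambda=\lambda^{(0)}\subset\cdots\subset\lambda^{(m)}$ in $\Lambda^{(n)}$ such that $\lambda^{(s)}/\lambda^{(s-1)}$ is a vertical $\gamma_s$-strip, $\lambda^{(s)}_1-\lambda^{(s)}_n\leq m$ for all $s$, and $\underline{\lambda^{(m)}}=\kappa$.

\begin{theorem}[Fusion Coefficients]\label{structure:thm}
For all parameters \eqref{tc}, all $\lambda,\mu,\kappa\in\Lambda_0^{(n,m)}$, and any $u\in\mathbb{C}$ with $w_\mu(u)\neq0$, one has
\begin{subequations}
\begin{equation}\label{kac-walton}
N^\kappa_{\lambda,\mu}=\frac{(-1)^{|\mu|}}{w_\mu(u)}\sum_{\sigma\in S_{n,m}}w(\sigma;u)\,\mathcal{K}_{\mu,\beta(\sigma)}\,\mathcal{L}^\kappa_{\lambda,\gamma(\sigma)}.
\end{equation}
Moreover, the Verlinde formula takes the form
\begin{equation}\label{verlinde}
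N^\kappa_{\lambda,\mu}=\Omega_\kappa\prod_{r=1}^{n-1}[r\g]\prod_{s=1}^m[s]\ \sum_{(\mathbf{e},\mathbf{h})}\frac{P_\lambda(\mathbf{e})\,P_\mu(\mathbf{e})\,P_{\hat\kappa}(\mathbf{e})}{\hh_m\,J(\mathbf{e},\mathbf{h})},
\end{equation}
\end{subequations}
where the sum is over all solutions of $W_1=\cdots=W_{n+m-1}=0$ with $\e_n=1$, and the polynomials are given by \eqref{tableau}.
\end{theorem}

\begin{proof}
By (a), $\mathcal{L}^\kappa_{\lambda,\gamma}$ is the coefficient of $P_\kappa$ in $\e_{\gamma_1}\cdots\e_{\gamma_m}P_\lambda\in\mathcal{R}$. Multiplying \eqref{tableau} by $P_\lambda$ thus gives \eqref{kac-walton}. By (d),
\begin{equation*}
N^\kappa_{\lambda,\mu}=\Omega_\kappa\sum_\nu\hat\Delta_\nu\,P_\lambda(\mathbf{e}_\nu)P_\mu(\mathbf{e}_\nu)\overline{P_\kappa(\mathbf{e}_\nu)},
\end{equation*}
which is the Verlinde formula of \cite[Theorem 5.8]{DG2}. It becomes \eqref{verlinde} on using Theorem \ref{baxter:thm}\,(i) together with \eqref{norm} and \eqref{conjugation}.
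\end{proof}

Every term of \eqref{kac-walton} is a ratio of theta functions that is finite for all $\g>0$, so no limit is needed at rational couplings. For generic parameters, the same argument computes the elliptic Littlewood-Richardson coefficients of $\mathbb{C}[\e_1,\ldots,\e_n]$ itself: one takes any $m\geq\mu_1$, drops the bound on $\lambda_1^{(s)}-\lambda_n^{(s)}$ in \eqref{cylindric}, and requires $\lambda^{(m)}=\kappa$.

\subsection{Degenerations}
At $\g=1$ the bracket $[r\g+s]$ depends only on $r+s$, so it factors out of the rows of \eqref{K} and out of each $W_l$. Theorem \ref{cauchy:thm} is then the dual Cauchy identity for Schur polynomials, and Theorem \ref{baxter:thm} gives the classical presentation
\begin{equation*}
E(z)H(z)=1+(-1)^n\hh_mz^{n+m}
\end{equation*}
of the Wess-Zumino-Witten fusion ring, cf. \cite{Ge,W}. At $p=0$, where $\mathcal{R}$ is the refined Verlinde algebra, only two terms of \eqref{baxter} survive:
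\begin{equation*}
E(t^{1/2}z)\,H(q^{1/2}z)=E(t^{-1/2}z)\,H(q^{-1/2}z),\qquad q^{1/2}=e^{\mathrm{i}\alpha/2},\quad t^{1/2}=e^{\mathrm{i}\alpha\g/2}.
\end{equation*}

The Hall-Littlewood deformation appears when $p\to1$. Fix $0<\mathsf{t}<1$, and put
\begin{equation}\label{scaling}
\omega=m+n\g,\qquad p=\exp\Bigl(\frac{2\pi^2}{\omega\log\mathsf{t}}\Bigr),\qquad\xi=\mathsf{t}^{(\g-1)/(2\omega)}.
\end{equation}
For $\lambda\subset m^n$, write $\|\lambda\|=\sum_{j<k\leq n}(\lambda_j-\lambda_k)$ and $\|\lambda'\|=\sum_{j<k\leq m}(\lambda'_j-\lambda'_k)$. Let $\mathcal{R}_{\mathsf{t}}$ be the commutative algebra generated by the coefficients of $E(z)=\sum_{r=0}^n\e_r(-z)^r$ and $H(z)=\sum_{s=0}^m\hh_sz^s$, subject to $\e_0=\e_n=\hh_0=1$ and
\begin{equation}\label{TQ}
E(z)H(z)=H(\mathsf{t}z)+(-z)^n\,\mathsf{t}^m\,H(z/\mathsf{t}).
\end{equation}
We regard $\hh_s$ as the $s$th elementary symmetric polynomial in variables $y_1,\ldots,y_m$. Evaluating \eqref{TQ} at $z=-1/y_j$ produces the Bethe equations
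\begin{equation*}
y_j^n\prod_{k\neq j}(y_j-\mathsf{t}y_k)=\prod_{k\neq j}(\mathsf{t}y_j-y_k)
\end{equation*}
for $m$ $q$-bosons on a ring of $n$ sites, which underlie the deformed Verlinde algebra of \cite{Kf}.

\begin{proposition}[Hall-Littlewood Limit]\label{HL:prp}
The Hall-Littlewood polynomials $P_{\lambda'}(y_1,\ldots,y_m;\mathsf{t})$, $\lambda\in\Lambda_0^{(n,m)}$, form a basis of $\mathcal{R}_{\mathsf{t}}$. Their structure constants are the limits, for $\g\to\infty$ along \eqref{scaling}, of the structure constants of $\mathcal{R}$ in the basis $\xi^{\|\lambda'\|}b_\lambda P_\lambda$.
\end{proposition}

\begin{proof}
Jacobi's imaginary transformation gives, with a constant $C\neq0$,
\begin{equation*}
[z]=C\,\mathsf{t}^{z(z-\omega)/(2\omega)}\,\Theta(z),\qquad\Theta(z)=\prod_{k\geq0}(1-\mathsf{t}^{z+k\omega})(1-\mathsf{t}^{\omega-z+k\omega}).
\end{equation*}
For $z=r\g+s$ and $l=r+s$ we have
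\begin{equation*}
z(z-\omega)=\g\,l(l-n-m)-\g(\g-1)\,r(n-r)+(\g-1)\,s(m-s).
\end{equation*}
The Gaussians contribute $\xi^{2\g}$ to each factor $j<k$ of $\psi'$, and $\xi^{-2}$ to each factor of $\tilde\psi'$. They contribute $\xi^{-\|\lambda'\|-\g\|\lambda\|}$ to $b_\lambda$. It follows that the rescaled quantities
\begin{equation*}
\xi^{-\g r(n-r)}\e_r,\qquad\xi^{s(m-s)}\hh_s,\qquad\xi^{-\g\|\lambda\|}P_\lambda,\qquad\xi^{\|\lambda'\|}\tilde P_{\lambda'}
\end{equation*}
satisfy the two Pieri rules, the equations $W_l=0$, and \eqref{level-transposition}, with $\Theta$ in place of the bracket throughout. The arguments that occur are those in \eqref{regular}, and for these
\begin{equation*}
\lim_{\g\to\infty}\Theta(r\g+s)=\begin{cases}1-\mathsf{t}^s&\text{if}\ r=0,\\ 1&\text{if}\ 0<r<n,\\ 1-\mathsf{t}^{m-s}&\text{if}\ r=n,\end{cases}
\end{equation*}
which is always positive. Hence the rescaled Pieri coefficients, polynomials and factors $b_\lambda^{\pm1}$ converge, and so do the structure constants.

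The limiting algebra has dimension $\binom{n+m-1}{m}$ and is generated by the limits of the rescaled $\e_r$. In it, the equations $W_l=0$ turn into \eqref{TQ}. It is therefore a quotient of $\mathcal{R}_{\mathsf{t}}$. The proof of Lemma \ref{ci:lem} uses only that the weights are nonzero, so $\mathcal{R}_{\mathsf{t}}$ has the same dimension, and the two algebras coincide.

It remains to identify the basis. By \eqref{level-transposition}, it consists of the limits of the rescaled $\tilde P_{\lambda'}$. These polynomials are built from the coefficients $\tilde\psi'_{\nu/\kappa}$ with $\kappa_1<n$. After rescaling, the factor $j<k$ of such a coefficient tends to $(1-\mathsf{t}^{k-j+1})/(1-\mathsf{t}^{k-j})$ if $\nu_j=\nu_k$, and to $1$ otherwise. This is Macdonald's Pieri coefficient \cite[Ch. VI, (6.13)]{M} at $(q,t)=(0,\mathsf{t})$. The limiting recurrence is thus the one that determines the Hall-Littlewood polynomials.
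\end{proof}

\end{document}
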